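\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quantization of total $Q$-curvature]{A short proof of the quantization of total $Q$-curvature on conformally flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Wang proved that the total $Q$-curvature of a locally conformally flat hypersurface with simple ends and second fundamental form in $L^n$ is an integer multiple of that of the round sphere. We give a short proof in all even dimensions $n\ge4$. The contribution of each end is found by rescaling one convolution, and a parity statement for the Euler characteristic replaces the analysis of the Gauss map at infinity. The proof does not assume that the metric is normal or complete, or that the manifold is orientable.
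\end{abstract}

\maketitle

\section{Introduction}

On a four-manifold with scalar curvature $R$ and traceless Ricci tensor $E$, Branson's $Q$-curvature \cite{Bra} is the function
$$Q_g=\frac1{12}\Big(-\Delta_g R+\frac14R^2-3|E|^2\Big).$$
There is a corresponding local invariant in every even dimension. Throughout, $n\ge4$ is even. For a metric $g=e^{2u}|dx|^2$ on an open subset of $\R^n$,
\begin{equation}\label{conf}
2Q_ge^{nu}=(-\Delta)^{n/2}u,\qquad
-\frac{R_ge^{2u}}{2(n-1)}=\Delta u+\frac{n-2}{2}|\nabla u|^2 .
\end{equation}
Put $c_n=2^{n-2}(\frac{n-2}{2})!\,\pi^{n/2}$, so that $c_4=4\pi^2$ and
\begin{equation}\label{fund}
(-\Delta)^{n/2}\log\frac1{|x|}=2c_n\delta_0 .
\end{equation}
Every closed locally conformally flat manifold $(\Sigma^n,h)$ satisfies
\begin{equation}\label{GBC}
\int_\Sigma Q_h\,dv_h=c_n\chi(\Sigma).
\end{equation}
For $n=4$ this is the Gauss--Bonnet--Chern formula. For larger $n$ it is a standard consequence of the work of Branson, Gilkey and Pohjanpelto \cite{BGP}; see also \cite{BN}. The non-orientable case follows by passing to the double cover.

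On an open manifold the ends contribute to \eqref{GBC}. For surfaces their contribution was studied by Cohn-Vossen \cite{CV}, Huber \cite{Hub} and Finn \cite{Fin}, and in dimension four by Chang, Qing and Yang \cite{CQY1,CQY2}. In general it can vary continuously. For a complete oriented surface in $\R^3$ with square integrable second fundamental form, however, the total curvature lies in $4\pi\Z$. This theorem of White \cite{Whi} extends one of Chern and Osserman \cite{CO} on minimal surfaces. Lu and Wang \cite{LuW} found its analogue for the $Q$-curvature, and the purpose of this note is to give a short proof of their result, in the following form.

\begin{theorem}\label{main}
Let $(M^4,g)$ be a locally conformally flat manifold with finitely many conformally flat simple ends and $\int_M|Q_g|\,dv_g<\infty$. Suppose that $M$ has an isometric immersion into $\R^5$ whose second fundamental form $L$ satisfies $\int_M|L|^4dv_g<\infty$. Then
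$$\int_MQ_g\,dv_g\in8\pi^2\Z .$$
\end{theorem}

The condition on the ends comes from \cite{CQY2}.

\begin{definition}\label{ends}
We say that $(M^n,g)$ has $k$ \emph{conformally flat simple ends} if $M=N\cup E_1\cup\dots\cup E_k$, where $N$ is compact with boundary $\bigcup_j\partial E_j$ and
$$(E_j,g)=(\R^n\setminus B,\ e^{2u_j}|dx|^2)$$
for a Euclidean ball $B$. We write $\Mb$ for the closed manifold obtained by adding the point $y=0$ to each end, where $y=x/|x|^2$.
\end{definition}

Higher dimensions require only one more short lemma.

\begin{theorem}\label{high}
Let $n\ge4$ be even, and let $(M^n,g)$ be a locally conformally flat manifold with finitely many conformally flat simple ends and $\int_M|Q_g|\,dv_g<\infty$. Suppose that $M$ has an isometric immersion into $\R^{n+1}$ with $\int_M|L|^ndv_g<\infty$. Then
$$\int_MQ_g\,dv_g\in2c_n\Z .$$
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.5 of \cite{LuW}. There $g$ is also assumed to be complete, and on each end to be normal or, when $n=4$, to have nonnegative scalar curvature at infinity. We use none of these assumptions, and we allow $M$ to be non-orientable.
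\end{remark}

The proof in \cite{LuW} writes $Q_g$ as a multiple of $\det L$ plus a divergence, using Alexakis's theorem \cite{Ale} in higher dimensions. It then estimates the divergence term by term, and controls the Gauss map at infinity with the isoperimetric inequality on the sphere. Here we prove instead that
\begin{equation}\label{plan}
\frac1{c_n}\int_MQ_g\,dv_g\ \equiv\ \chi(\Mb)\ \equiv\ 0\pmod 2 .
\end{equation}

The first congruence needs only $R_g\in L^{n/2}$ in place of the immersion, and in this form it is essentially known. For complete metrics, Y.~Li and Z.~Wang \cite[Theorem 1.5]{LiW} computed the total $Q$-curvature in dimension four, using $\epsilon$-regularity, a three circles theorem and a blow-down of the ends. Z.~Wang and Zhou \cite[Corollary 1.3]{WZ} treated all even dimensions through the isoperimetric ratio of the ends. Tang \cite{Tan} obtained the corresponding formula for the Euler form using weighted Calder\'on--Zygmund estimates.

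The closest work is that of M.~Li \cite{Li}, whose Theorem 1.14(2) is our Lemma \ref{zerotwo}. His approach first needs the metric to be normal, which under this hypothesis is due to S.~Wang and Y.~Wang \cite{WW}. It then finds the limits of the spherical means of $r^2\Delta u$ and $r^2|\nabla u|^2$, the latter by estimating a double singular integral over four regions. We too read off the answer from the scalar curvature equation, but one application of Minkowski's inequality replaces those estimates, and normality is obtained along the way in a few lines. Thus what is new in Section \ref{secends} is the proof, not the statements.

These intrinsic results place the total $Q$-curvature in $c_n\Z$, and the remaining factor $2$ depends on the immersion (Remark \ref{example}). We obtain it in Sections \ref{secfour} and \ref{sechigh} from classical facts on Stiefel--Whitney classes, with no estimates.

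\section{On the contribution of the ends}\label{secends}

We write $B_\rho$ for the Euclidean ball of radius $\rho$ about the origin.

\begin{lemma}\label{zerotwo}
Let $u\in C^\infty(\R^n)$, and suppose that
$$F:=\frac1{2c_n}(-\Delta)^{n/2}u\in L^1(\R^n),\qquad
f:=\Delta u+\frac{n-2}2|\nabla u|^2\in L^{n/2}(\R^n).$$
Then $\alpha:=\int_{\R^n}F\,dx$ equals $0$ or $2$.
\end{lemma}

\begin{proof}
Put
$$K(x)=\nabla\log\frac1{|x|}=-\frac{x}{|x|^2},\qquad X=K*F,\qquad X_\rho(x)=\rho X(\rho x).$$

\emph{Step 1: $X_\rho\to\alpha K$ in $L^2(B_1)$ as $\rho\to\infty$.}
Since $n>2$, we have $K\in L^2+L^\infty$, so $z\mapsto K(\cdot-z)$ is a bounded continuous map from $\R^n$ to $L^2(B_1)$. By homogeneity, $X_\rho(x)=\int K(x-z/\rho)F(z)\,dz$. Minkowski's inequality and dominated convergence give
$$\|X_\rho-\alpha K\|_{L^2(B_1)}\le\int_{\R^n}\|K(\cdot-z/\rho)-K\|_{L^2(B_1)}\,|F(z)|\,dz\longrightarrow0 .$$
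In particular $\int_{B_\rho}|X|^2=\rho^{n-2}\int_{B_1}|X_\rho|^2=O(\rho^{n-2})$.

\emph{Step 2: $\nabla u=X$.}
Take $\eta\in C_c^\infty(B_{2\rho})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le2/\rho$. Multiply the definition of $f$ by $\eta^2$ and integrate by parts:
$$\frac{n-2}2\int\eta^2|\nabla u|^2=\int\big(f\eta^2+2\eta\nabla\eta\cdot\nabla u\big)
\le\int\Big(|f|\eta^2+2|\nabla\eta|^2+\frac12\eta^2|\nabla u|^2\Big).$$
The last term can be absorbed because $n\ge4$, and $\int_{B_{2\rho}}|f|=O(\rho^{n-2})$ by H\"older's inequality. Hence $\int_{B_\rho}|\nabla u|^2=O(\rho^{n-2})$, and $Y=\nabla u-X$ satisfies
\begin{equation}\label{growth}
\int_{B_\rho}|Y|^2=O(\rho^{n-2})\qquad(\rho\to\infty).
\end{equation}
So $Y$ is a tempered distribution. By \eqref{fund},
$$(-\Delta)^{n/2}X=2c_n\nabla F=(-\Delta)^{n/2}\nabla u .$$
The Fourier transform of $Y$ is therefore supported at the origin, and $Y$ is a polynomial. By \eqref{growth} its mean square over $B_\rho$ tends to zero, so $Y=0$.

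\emph{Step 3: the limit equation.}
By Step 2, the definition of $f$ rescales to
$$\dv X_\rho+\frac{n-2}2|X_\rho|^2=\rho^2f(\rho x).$$
On the annulus $\frac12<|x|<1$, the $L^{n/2}$ norm of the right side equals $\|f\|_{L^{n/2}(B_\rho\setminus B_{\rho/2})}$, which tends to zero. By Step 1, the left side converges there in the sense of distributions to
$$\alpha\dv K+\frac{n-2}2\alpha^2|K|^2=\frac{(n-2)\,\alpha(\alpha-2)}{2|x|^2}.$$
Thus $\alpha(\alpha-2)=0$.
\end{proof}

\begin{remark}
Step 2 says that $e^{2u}|dx|^2$ is normal. The idea of eliminating the polyharmonic remainder by means of the scalar curvature goes back to \cite{CQY1}, and the cut-off estimate is the usual logarithmic Caccioppoli inequality; compare \cite[Lemma 2.1]{LiW}.
\end{remark}

We now close up the ends, which gives the first congruence in \eqref{plan}.

\begin{lemma}\label{cap}
Let $(M^n,g)$ be locally conformally flat with $k$ conformally flat simple ends. If $Q_g\in L^1(M)$ and $R_g\in L^{n/2}(M)$, then
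\begin{equation}\label{formula}
\frac1{c_n}\int_MQ_g\,dv_g=\chi(\Mb)+\sum_{j=1}^k(\alpha_j-2),\qquad\text{with each }\alpha_j\in\{0,2\}.
\end{equation}
\end{lemma}

\begin{proof}
After enlarging $B$ and $N$, we may extend each $u_j$ to a smooth function on $\R^n$. Since $dv_g=e^{nu_j}dx$ on $E_j$, \eqref{conf} shows that $u_j$ satisfies the hypotheses of Lemma \ref{zerotwo}. Hence
$$\int_{\R^n}(-\Delta)^{n/2}u_j\,dx=2c_n\alpha_j,\qquad\alpha_j\in\{0,2\}.$$
Choose $\bar u_j\in C^\infty(\R^n)$ equal to $u_j$ near $\overline B$ and to $-2\log|x|$ for large $|x|$. The distribution $\bar u_j+2\log|x|$ has compact support, so \eqref{fund} gives
$$\int_{\R^n}(-\Delta)^{n/2}\bar u_j\,dx=4c_n .$$
Let $\bar g=g$ on $N$ and $\bar g=e^{2\bar u_j}|dx|^2$ on $E_j$. Because $|x|^{-4}|dx|^2=|dy|^2$, this is a smooth locally conformally flat metric on $\Mb$. It agrees with $g$ near $N$, and $u_j=\bar u_j$ on $B$, so by \eqref{conf}
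\begin{align*}
\int_MQ_g\,dv_g-\int_{\Mb}Q_{\bar g}\,dv_{\bar g}
&=\frac12\sum_j\int_{\R^n}(-\Delta)^{n/2}(u_j-\bar u_j)\,dx\\
&=c_n\sum_j(\alpha_j-2).
\end{align*}
Now apply \eqref{GBC} to $(\Mb,\bar g)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secfour}

Cohomology is taken with coefficients in $\Z/2$, and $w_i$ denotes the $i$-th Stiefel--Whitney class. We recall the following facts about a closed $n$-manifold $\Sigma$, orientable or not \cite[\S8 and \S11]{MS}. Its Wu class $v_i\in H^i(\Sigma)$ is a homogeneous polynomial of degree $i$ in the classes $w_j(T\Sigma)$, where $w_j$ has degree $j$. In particular $v_2=w_2+w_1^2$. For even $n$ one has $w_n=v_{n/2}^2$, and hence
\begin{equation}\label{wu}
\chi(\Sigma)\equiv\langle v_{n/2}^2,[\Sigma]\rangle\pmod2 .
\end{equation}

\begin{lemma}\label{parity}
Let $M^n$ be the complement of a finite set in a closed manifold $\Mb$. Suppose that $M$ is immersed in $\R^{n+1}$ with normal line bundle $\nu$, and put $a=w_1(\nu)$. If $n=4$, or if $a^{n/2}=0$, then $\chi(\Mb)$ is even.
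\end{lemma}

\begin{proof}
Since $TM\oplus\nu$ is trivial, the total Stiefel--Whitney class of $TM$ is $(1+a)^{-1}$, that is, $w_i(TM)=a^i$. The Wu class $v_{n/2}$ of $\Mb$ therefore restricts on $M$ to a multiple of $a^{n/2}$, and for $n=4$ it restricts to $a^2+a^2=0$. Under either hypothesis, then, $v_{n/2}|_M=0$. By excision $H^{n/2}(\Mb,M)=0$, so the restriction $H^{n/2}(\Mb)\to H^{n/2}(M)$ is injective. Hence $v_{n/2}=0$, and \eqref{wu} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Gauss equation $R_g=(\operatorname{tr}L)^2-|L|^2$ shows that $R_g\in L^2(M)$, so \eqref{formula} holds. Its right side is even by Lemma \ref{parity}, and $2c_4=8\pi^2$.
\end{proof}

\section{Proof of Theorem \ref{high}}\label{sechigh}

If $M$ is orientable, then $a=0$ and the same proof works in every dimension. The next lemma is needed only for non-orientable $M$.

\begin{lemma}\label{cube}
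The normal line bundle $\nu$ of a locally conformally flat hypersurface $M^n$ immersed in $\R^{n+1}$, $n\ge4$, satisfies $w_1(\nu)^3=0$.
\end{lemma}

\begin{proof}
Let $\kappa_1\le\dots\le\kappa_n$ be the principal curvatures for a local unit normal $\vec n$. We first recall an observation of Cartan \cite{Car}. As the Weyl tensor vanishes, the Gauss equation in a principal frame gives $\kappa_i\kappa_j=A_{ii}+A_{jj}$ for $i\ne j$, where $A$ is the Schouten tensor. Hence $(\kappa_1-\kappa_{n-1})(\kappa_2-\kappa_n)=0$, and $\kappa_2$ has multiplicity at least $n-1$.

It follows that $s=\kappa_2\,\vec n$ does not depend on the sign of $\vec n$. It is a continuous section of $\nu$, and $d\vec n$ has rank at most one wherever $s=0$.

For $p,q\in\R^{n+1}$, consider the section
$$t_{p,q}=\big(\langle p,\vec n\rangle\vec n,\ \langle q,\vec n\rangle\vec n\big)$$
of $\nu\oplus\nu$. At each point of $M$ the linear map $(p,q)\mapsto t_{p,q}$ is onto the fibre. By the parametric transversality theorem we can fix $p,q$ so that $t_{p,q}$ is transverse to the zero section. At a zero of $t_{p,q}$, the map $(\langle p,\vec n\rangle,\langle q,\vec n\rangle)$ then has rank two, so $d\vec n$ has rank at least two and $s\ne0$. Thus $(s,t_{p,q})$ is a nowhere vanishing section of $\nu\oplus\nu\oplus\nu$, and
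\[w_1(\nu)^3=w_3(\nu\oplus\nu\oplus\nu)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Theorem \ref{main} we may assume $n\ge6$. The Gauss equation gives $R_g\in L^{n/2}(M)$, so \eqref{formula} holds. Lemma \ref{cube} gives $a^{n/2}=0$, so $\chi(\Mb)$ is even by Lemma \ref{parity}. The right side of \eqref{formula} is therefore an even integer.
\end{proof}

\begin{remark}\label{example}
The immersion cannot be replaced by the condition $R_g\in L^{n/2}$. Let $M$ be the quotient of the Schwarzschild manifold
$$\big(\R^n\setminus\{0\},\ (1+|x|^{2-n})^{4/(n-2)}|dx|^2\big)$$
by the free isometric involution $x\mapsto-x/|x|^2$. It is complete and scalar flat, with finite total $Q$-curvature and one simple end. Here $\alpha_1=0$ and $\Mb=\R\mathrm P^n$, so \eqref{formula} gives $\int_MQ_g\,dv_g=-c_n$.
\end{remark}

\end{document}
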